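\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}

\theoremstyle{definition}
\newtheorem{Notation}[Teo]{Notation}

\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\FJ}{\mathfrak{J}_F(f^{\alpha})}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[Simplicity and $F$-jumping numbers]{A short proof of the simplicity
criterion for $F$-jumping numbers of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of N\'u\~nez-Betancourt and P\'erez:
a number $\alpha=r/(p^e-1)$ fails to be an $F$-jumping number of a
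hypersurface exactly when the associated module $M_\alpha$ is simple,
either as a $D$-module or as an $F^e$-module. The proof holds for every
$F$-finite regular domain and every $r\geq 1$. Apart from the definitions,
it uses only the flatness of Frobenius and Krull's intersection theorem.
We also recover the $F$-jumping ideal and the minimal roots of $M_\alpha$
and of its simple submodule.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our purpose is to prove, by a direct computation, the $D$-module
characterization of $F$-jumping numbers found by N\'u\~nez-Betancourt and
P\'erez \cite{NBP}. These numbers mark the exponents at which the
generalized test ideals $\tau(f^\lambda)$ of Hara and Yoshida \cite{HY}
drop. The characterization says that a jump at $\alpha$ is detected by the
existence of a nonzero proper submodule in a module that plays the role of
$R_f\cdot f^{-\alpha}$.

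\subsection{Simplicity of $M_\alpha$}
Fix an $F$-finite regular domain $R$ of characteristic $p>0$, a nonzero
element $f\in R$, and positive integers $r$ and $e$. Put
$\alpha=r/(p^e-1)$. Blickle, Musta\c{t}\u{a} and Smith \cite{BMS-Hyp}
equipped the rank one free $R_f$-module $M_\alpha=R_fe_\alpha$ with an
$F^e$-module structure, and hence with an action of the ring $D$ of
differential operators on $R$. Following \cite{NBP}, define the submodule
$N_\alpha$ and the \emph{$F$-jumping ideal} $\FJ\subset R$ by
\[
N_\alpha=D\cdot f^{\up{\alpha}}e_\alpha,
\qquad
\FJ\, e_\alpha=N_\alpha\cap Re_\alpha .
\]

\begin{Teo}[{\cite[Theorem 1.1]{NBP}}]\label{Main}
For $R$, $f$ and $\alpha$ as above, these five conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $\alpha$ is not an $F$-jumping number of $f$;
\item[\rm(ii)] $N_\alpha=M_\alpha$;
\item[\rm(iii)] $M_\alpha$ is simple as a $D$-module;
\item[\rm(iv)] $M_\alpha$ is simple as an $F^e$-module;
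\item[\rm(v)] $\FJ=R$.
\end{itemize}
\end{Teo}

The main step is that every nonzero $D$-submodule of $M_\alpha$ contains
$N_\alpha$ (Proposition \ref{Smallest}). Such a submodule contains
$ce_\alpha$ for some nonzero $c\in R$. We remove the factor $c$ with one
$p^{-et}$-linear map sending $c$ to $1$, and what is left generates
$N_\alpha$. The rest of the proof compares exponents of $f$.

\subsection{Relation to earlier work}
In \cite{NBP}, the simplicity of $N_\alpha$ is first proved in the category
of $F^e$-modules, through Lyubeznik's theory of roots. It is then
transferred to $D$-modules by localizing and applying Lyubeznik's finite
length and decomposition theorems \cite[Theorems 3.2 and 5.6]{Lyu}. The
link with condition (i) comes from determining the minimal roots of
$N_\alpha$ and $M_\alpha$. That route also uses Skoda's theorem, the right
continuity of test ideals, and the discreteness of $F$-jumping numbers.
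None of these results enters our proof of Theorem \ref{Main}. We treat
$D$-submodules first, and the statement for $F^e$-modules is then immediate.

Jeffries, N\'u\~nez-Betancourt and Quinlan-Gallego \cite{JNQ} later proved,
without $F$-modules, a version of (i)$\Leftrightarrow$(iii) for
$0<\alpha\leq 1$ and Bernstein--Sato admissible elements of strongly
$F$-regular domains. Their criterion is expressed through Bernstein--Sato
roots and differential thresholds, and it reaches $F$-jumping numbers by
way of the theory of those invariants; see also \cite{Bitoun,Takeuchi}.
In the regular case, the proof below makes that theory unnecessary, and it
covers all five conditions and all $\alpha$ at once.

The tools that we use are known. The translation between differential
operators and Frobenius roots (Lemma \ref{Roots}) comes from \`Alvarez
Montaner, Blickle and Lyubeznik \cite{AMBL}, and it was applied to
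$M_\alpha$ in \cite[Lemma 2.5]{BMS-Hyp}. Lemma \ref{Cancel} is the strong
$F$-regularity of regular rings \cite{HH}, in the form familiar from
arguments with test elements \cite[Lemma 2.1]{HT} and from Smith's work on
$D$-simplicity \cite{Smith}. The description of $N_\alpha$ in Proposition
\ref{Union} already appears in \cite[Section 3]{NBP}. We include proofs of
all three. Our contribution is to show that they suffice: the short
arguments for Proposition \ref{Smallest} and Theorem \ref{Main} replace
the structure theory mentioned above.

\subsection{Further consequences}
In Section \ref{SecFurther} we recover the results that accompany Theorem
\ref{Main} in \cite{NBP}: a formula for $\FJ$, and the identification of
$\tau(f^\alpha)$ and $\tau(f^{\alpha-\epsilon})$ as the minimal roots of
$N_\alpha$ and $M_\alpha$. The proof of Theorem \ref{Main} does not depend
on that section.

\section{Preliminaries}\label{SecPre}

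We collect the definitions, together with two standard lemmas.

\begin{Notation}
In the whole paper, $R$, $f$ and $\alpha=r/(p^e-1)$ are as in the
introduction, $q=p^e$, and $s,t$ are nonnegative integers. For an ideal
$J$, we write $J^{[q^s]}$ for the ideal generated by the $q^s$-th powers of
its elements.
\end{Notation}

\subsection{Frobenius roots and differential operators}
The ring $D$ is the increasing union of the rings
$D^{(es)}=\End_{R^{q^s}}(R)$ \cite{Ye}. Let $\cC_s$ be the set of additive
maps $\varphi\colon R\to R$ with $\varphi(a^{q^s}x)=a\varphi(x)$ for all
$a,x\in R$. For $g\in R$, consider the ideal
\[
I_s(g)=\{\varphi(g)\mid \varphi\in\cC_s\}.
\]
Part (a) of the next lemma says that $I_s(g)$ is the Frobenius root
$(g)^{[1/q^s]}$ of \cite{BMS-MMJ}, that is, the smallest ideal $J$ with
$g\in J^{[q^s]}$.

\begin{Lemma}\label{Roots}
Let $g\in R$ and let $J\subset R$ be an ideal. Then
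\begin{itemize}
\item[\rm(a)] $g\in J^{[q^s]}$ if and only if $I_s(g)\subset J$;
\item[\rm(b)] $D^{(es)}g=I_s(g)^{[q^s]}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Every $\varphi\in\cC_s$ maps $J^{[q^s]}$ into $J$, which gives one
direction. By Kunz's theorem \cite{Kunz}, Frobenius is flat on a regular
ring, so $R$ is a finitely generated projective $R^{q^s}$-module. A dual
basis gives finitely many $b_i\in R$ and $\varphi_i\in\cC_s$ with
$g=\sum_i b_i\varphi_i(g)^{q^s}$. This gives the other direction.

(b) The ideal $I_s(g)^{[q^s]}$ is stable under $D^{(es)}$, and it contains
$g$ by (a). For the reverse containment, note that the map
$x\mapsto a\varphi(x)^{q^s}$ belongs to $D^{(es)}$ whenever $a\in R$ and
$\varphi\in\cC_s$.
\end{proof}

\begin{Lemma}\label{Cancel}
Let $c\in R$ be nonzero. For all $t\gg0$, we have
$I_s(g)\subset I_{s+t}(c\,g^{q^t})$ for every $s$ and every $g\in R$.
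\end{Lemma}

\begin{proof}
Since $c\in I_{t+1}(c)^{[q^{t+1}]}\subset I_{t+1}(c)^{[q^t]}$, Lemma
\ref{Roots}(a) shows that the ideals $I_t(c)$ increase with $t$. Their
stable value $J$ satisfies $c\in J^{[q^t]}\subset J^{q^t}$ for all $t$.
As $R$ is a Noetherian domain and $c\neq0$, Krull's intersection theorem
forces $J=R$. Thus, for each $t\gg0$, some $\psi\in\cC_t$ has $\psi(c)=1$.
If $\varphi\in\cC_s$, then $\varphi\psi\in\cC_{s+t}$ and
$\varphi\psi(c\,g^{q^t})=\varphi(g)$.
\end{proof}

\subsection{Generalized test ideals}
For a real number $\lambda\geq0$, the test ideal $\tau(f^\lambda)$ is
defined as the stable value of the increasing sequence of ideals
$(f^{\up{\lambda p^n}})^{[1/p^n]}$ \cite[Section 2]{BMS-MMJ}. Hence
$\tau(f^\lambda)=I_s(f^{\up{\lambda q^s}})$ for $s\gg0$. By Lemma
\ref{Roots}(a), for every ideal $J$,
\begin{equation}\label{Test}
\tau(f^\lambda)\subset J
\quad\Longleftrightarrow\quad
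f^{\up{\lambda q^s}}\in J^{[q^s]}\ \text{ for all } s\gg0 .
\end{equation}
In particular, $\tau(f^\lambda)\subset\tau(f^\beta)$ when
$\beta\leq\lambda$. A number $\lambda>0$ is an \emph{$F$-jumping number} of
$f$ if this containment is strict for all $0\leq\beta<\lambda$.

\subsection{The module $M_\alpha$}
We recall the construction from \cite[Section 2]{BMS-Hyp}. Frobenius acts
on $M_\alpha=R_fe_\alpha$ by $F^e(xe_\alpha)=x^qf^{-r}e_\alpha$ for
$x\in R_f$. The $s$-th iterate of this map is denoted by $F^{es}$. Every
element of $M_\alpha$ has the form $aF^{es}(v)$ with $a\in R$ and
$v\in M_\alpha$, and the action of $D$ is defined by
\begin{equation}\label{Action}
P\cdot\bigl(aF^{es}(v)\bigr)=P(a)F^{es}(v)
\qquad\text{for } P\in D^{(es)} .
\end{equation}

For an $R$-submodule $A\subset M_\alpha$, let $A^{[q^s]}$ be the $R$-span
of $F^{es}(A)$. It is the image of the $es$-th Frobenius pullback of $A$
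under the structure isomorphism of $M_\alpha$. So the
\emph{$F^e$-submodules} of $M_\alpha$, in the sense of \cite{Lyu}, are the
$R$-submodules $N$ with $N^{[q]}=N$. Such an $N$ equals $N^{[q^s]}$ for
every $s$. Therefore, by \eqref{Action}, every $F^e$-submodule is a
$D$-submodule.

\section{$F$-jumping numbers and the simplicity of $M_\alpha$}\label{SecMain}

We now describe $N_\alpha$, show that it is the smallest nonzero
$D$-submodule of $M_\alpha$, and deduce Theorem \ref{Main}.

\begin{Notation}
Write $\tau=\tau(f^\alpha)$, and fix $k$ such that
$I_s(f^{\up{\alpha q^s}})=\tau$ for all $s\geq k$. Set
\[
r_s=r(1+q+\cdots+q^{s-1})=\alpha q^s-\alpha,
\qquad
u_s=F^{es}(e_\alpha)=f^{-r_s}e_\alpha .
\]
\end{Notation}

By \eqref{Action} and Lemma \ref{Roots}(b), every $g\in R$ satisfies
\begin{equation}\label{Cyclic}
D^{(es)}\cdot gu_s=I_s(g)^{[q^s]}u_s .
\end{equation}

\begin{Prop}\label{Union}
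The modules $\tau^{[q^s]}u_s$, for $s\geq k$, form an increasing chain with
union $N_\alpha$. In particular, $N_\alpha$ is an $F^e$-submodule of
$M_\alpha$.
\end{Prop}

\begin{proof}
Since $r_s+\up{\alpha}=\up{\alpha q^s}$, we have
$f^{\up{\alpha}}e_\alpha=f^{\up{\alpha q^s}}u_s$. By \eqref{Cyclic},
$D^{(es)}\cdot f^{\up{\alpha}}e_\alpha=\tau^{[q^s]}u_s$ for $s\geq k$, which
is the first claim. The operation $A\mapsto A^{[q]}$ takes each member of
the chain to the next one, so $N_\alpha^{[q]}=N_\alpha$.
\end{proof}

\begin{Prop}\label{Smallest}
Every nonzero $D$-submodule $L\subset M_\alpha$ contains $N_\alpha$.
\end{Prop}

\begin{proof}
Clearing a denominator, we find a nonzero $c\in R$ with $ce_\alpha\in L$.
Let $a=\up{\alpha q^k}$, take $t\gg0$, and put $s=k+t$. Since
$r_s<\alpha q^s\leq aq^t$, the element $cf^{aq^t}u_s$ is an $R$-multiple of
$cf^{r_s}u_s=ce_\alpha$, and so it lies in $L$. By \eqref{Cyclic} and Lemma
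\ref{Cancel},
\[
L\ \supset\ I_{k+t}(cf^{aq^t})^{[q^s]}u_s
 \ \supset\ I_k(f^a)^{[q^s]}u_s\ =\ \tau^{[q^s]}u_s .
\]
This holds for all $s\gg0$, so $L\supset N_\alpha$ by Proposition
\ref{Union}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Proposition \ref{Smallest} gives (ii)$\Rightarrow$(iii). We have
(iii)$\Rightarrow$(iv) because $F^e$-submodules are $D$-submodules, and
(iv)$\Rightarrow$(ii) because $N_\alpha$ is a nonzero $F^e$-submodule. The
implication (ii)$\Rightarrow$(v) is clear. Two implications remain.

(i)$\Rightarrow$(ii). Let $0\leq\beta<\alpha$ and let $m\geq0$ be an
integer. For $s\gg0$, the integer $r_s-m=\alpha q^s-\alpha-m$ is at least
$\beta q^s$. By \eqref{Test},
\begin{equation}\label{Below}
f^{-m}e_\alpha=f^{r_s-m}u_s\in\tau(f^\beta)^{[q^s]}u_s
\qquad\text{for } s\gg0 .
\end{equation}
Under (i), we can choose $\beta$ with $\tau(f^\beta)=\tau$. Then
$f^{-m}e_\alpha\in N_\alpha$ for all $m$ by Proposition \ref{Union}, and so
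$N_\alpha=M_\alpha$.

(v)$\Rightarrow$(i). Under (v), we have $e_\alpha\in N_\alpha$. Since
$e_\alpha=f^{r_s}u_s$, Proposition \ref{Union} gives an $s$ with
$f^{r_s}\in\tau^{[q^s]}$. Put $\beta=r_s/q^s<\alpha$. Taking $q^t$-th
powers, we get $f^{\beta q^{s+t}}\in\tau^{[q^{s+t}]}$ for all $t$. By
\eqref{Test}, $\tau(f^\beta)\subset\tau$, so $\alpha$ is not an $F$-jumping
number.
\end{proof}

\section{Further consequences}\label{SecFurther}

We keep the notation of Section \ref{SecMain}. The corollary and the
proposition below are due to \cite{NBP}, where the minimal root of
$M_\alpha$ is credited to Blickle \cite{Blickle}.

\begin{Cor}
The module $N_\alpha$ is the only simple $D$-submodule and the only simple
$F^e$-submodule of $M_\alpha$. Moreover, $\FJ=(\tau^{[q^s]}:f^{r_s})$ for
$s\gg0$.
\end{Cor}

\begin{proof}
The first assertion follows from Propositions \ref{Union} and
\ref{Smallest}. For the second, note that
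$\tau^{[q^s]}u_s\cap Re_\alpha=(\tau^{[q^s]}:f^{r_s})e_\alpha$. By
Proposition \ref{Union}, these colon ideals increase for $s\geq k$ and have
union $\FJ$.
\end{proof}

A \emph{root} of an $F^e$-submodule $N\subset M_\alpha$ is a finitely
generated $R$-submodule $A$ with $A\subset A^{[q]}$ and
$N=\bigcup_sA^{[q^s]}$. A root contained in all the others is called the
\emph{minimal root}.

\begin{Lemma}\label{Descent}
Let $A\subset M_\alpha$ be a finitely generated $R$-submodule and let
$g\in R$. Then $gu_s\in A^{[q^s]}$ if and only if $I_s(g)e_\alpha\subset A$.
\end{Lemma}

\begin{proof}
Write $f^mA=Je_\alpha$ with $m\geq0$ and $J$ an ideal of $R$. Then
$gu_s\in A^{[q^s]}$ means that $f^{mq^s}g\in J^{[q^s]}$. By Lemma
\ref{Roots}(a), this is equivalent to $f^mI_s(g)\subset J$.
\end{proof}

For the last statement we need two facts from
\cite[Theorem 1.1 and Lemma 2.1]{BMS-Hyp}. First, the $F$-jumping numbers
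of $f$ have no accumulation point, so that $\tau(f^\beta)$ takes a constant
value, denoted by $\tau(f^{\alpha-\epsilon})$, for $\beta<\alpha$ close to
$\alpha$. Second, $I_s(f^n)=\tau(f^{n/q^s})$ for all positive integers $n$.

\begin{Prop}
The minimal root of $N_\alpha$ is $\tau(f^\alpha)e_\alpha$, and the minimal
root of $M_\alpha$ is $\tau(f^{\alpha-\epsilon})e_\alpha$.
\end{Prop}

\begin{proof}
Let $(N,\fa,n)$ be either $(N_\alpha,\tau,\up{\alpha})$ or
$(M_\alpha,\tau(f^{\alpha-\epsilon}),0)$. Put $B=\fa e_\alpha$ and
$w=f^ne_\alpha=f^{r_s+n}u_s\in N$. In both cases $I_s(f^{r_s+n})=\fa$ for
$s\gg0$; in the second case this is because $r_s/q^s$ increases to
$\alpha$. By Lemma \ref{Descent}, for every finitely generated
$A\subset M_\alpha$ and all $s\gg0$,
\begin{equation}\label{Criterion}
w\in A^{[q^s]}\quad\Longleftrightarrow\quad B\subset A .
\end{equation}
Taking $A=B$, we see that $w\in B^{[q^{s+1}]}=(B^{[q]})^{[q^s]}$ for
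$s\gg0$. Taking $A=B^{[q]}$ then gives $B\subset B^{[q]}$. The increasing
union of the modules $B^{[q^s]}=\fa^{[q^s]}u_s$ is $N$, by Proposition
\ref{Union} in the first case and by \eqref{Below} in the second. Hence $B$
is a root of $N$. If $A$ is any root of $N$, then $w\in A^{[q^s]}$ for
$s\gg0$, and \eqref{Criterion} gives $B\subset A$.
\end{proof}

\end{document}
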